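# Integral and modular formality in the Deligne–Langlands correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antor lifted the Deligne–Langlands correspondence to an equivalence of triangulated categories, with coefficients of characteristic zero. We prove that the underlying formality theorem holds over $\mathbb Z[1/N]$, where $N$ depends only on the root system. The equivalence therefore holds in all but finitely many characteristics, for every central character and every $q$, including roots of unity. We prove the equivariant version over $\mathbb Z[1/|W|]$. In contrast, formality for general morphisms of Springer type fails in every odd characteristic.

## 1. Introduction

Let $G$ be a connected complex reductive group, not a torus, with simply connected derived group. Fix $T\subset B\subset G$, with character lattice $X$, roots $\Phi$, roots $\Phi^+$ of $B$, and Weyl group $W$. For $(s,q)\in T\times\mathbb C^\times$, the Springer resolution restricts on fixed points to
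$$\mu:\widetilde{\mathcal N}^{(s,q)}\to \mathcal N^{(s,q)}=\{v\in\mathfrak g\text{ nilpotent}:\operatorname{Ad}(s)v=qv\}.$$
Let $\mathbf S_\Lambda$ be the direct image of the constant sheaf $\Lambda$, shifted on each component by its dimension. We use the analytic topology. Write $D_{\rm Spr}(\mathcal N^{(s,q)},\Lambda)$ for the thick subcategory generated by $\mathbf S_\Lambda$, and $D_{{\rm Spr},G(s)}(\mathcal N^{(s,q)},\Lambda)$ for its analogue equivariant under the centralizer $G(s)$.

For a field $k$, a *$k$-parameter* is a pair $(s,q)\in\operatorname{Hom}(X,k^\times)\times k^\times$. The subgroup of $k^\times$ generated by $s(X)$ and $q$ is finitely generated with cyclic torsion, so it embeds in $\mathbb C^\times$. This turns $(s,q)$ into a complex parameter. Neither $G(s)$ nor $\mu$ depends on the embedding.

Let $\mathcal H_{k,q}$ be the affine Hecke algebra over $k$. Its centre is $k[X]^W$, in which $s$ defines a maximal ideal $\mathfrak m_s$. Put $\mathcal H_{k,(s,q)}=\mathcal H_{k,q}/\mathfrak m_s\mathcal H_{k,q}$.

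### Known results

For $k=\overline{\mathbb Q}_\ell\cong\mathbb C$, Antor [An] proved
$$D_{\rm Spr}(\mathcal N^{(s,q)},k)^{\rm op}\simeq D_{\rm perf}(\mathcal H_{k,(s,q)}\text{-dgMod}).\tag{1}$$
Here the algebra has zero differential and is graded through its isomorphism with $\operatorname{Ext}^*(\mathbf S_k,\mathbf S_k)$. He deduced (1) from formality for all morphisms of Springer type.

Equivariant formality on the nilpotent cone is due to Rider [Ri], Rider–Russell [RR] and Solleveld [So], also in characteristic zero. Motivic versions are due to Eberhardt–Stroppel [ES] and, with integral coefficients, Landim [La]. These concern categories of motives rather than constructible sheaves. Modular formality is known for flag varieties [RSW, AR]. To my knowledge, (1) was not known for general $G$ in positive characteristic, however large.

### New results

**Theorem A.** *There is a multiple $N$ of $|W|$, depending only on $\Phi$, with the following properties.*

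1. *For every complex parameter, the dg algebra $\operatorname{REnd}(\mathbf S_{\mathbb Z[1/N]})$ is formal.*
2. *For every field $k$ in which $N\neq0$ and every $k$-parameter, $\mathcal H_{k,(s,q)}\cong\operatorname{Ext}^*(\mathbf S_k,\mathbf S_k)$, and there is an equivalence (1) sending $\mathbf S_k$ to the free module.*

**Theorem B.** *For every complex parameter, $\operatorname{REnd}_{G(s)}(\mathbf S_{\mathbb Z[1/|W|]})$ is formal. For every field $k$ in which $|W|\ne0$ and every $k$-parameter,*
$$D_{{\rm Spr},G(s)}(\mathcal N^{(s,q)},k)^{\rm op}\simeq D_{\rm perf}(\mathsf A\text{-dgMod}),\qquad \mathsf A=\operatorname{Ext}^*_{G(s)}(\mathbf S_k,\mathbf S_k).$$
*The completion of the graded algebra $\mathsf A$ is the $\mathfrak m_s$-adic completion of $\mathcal H_{k,q}$.*

Antor's main theorem is the case $k=\overline{\mathbb Q}_\ell$ of Theorem A(2), and it is not used in our proof. Allowing roots of unity is essential for $k=\overline{\mathbb F}_\ell$, where every $q$ is one. The integer $N$ comes from generic freeness, and I do not give an explicit bound for it. The bound in Theorem B is explicit: for $GL_n$ it allows every characteristic $\ell>n$.

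These results do not follow by simply spreading out from characteristic zero. Formality requires infinitely many obstructions to vanish, and weight arguments modulo $\ell$ only remove those of arity less than $2\ell$. The general form of Antor's formality theorem is in fact false modulo $\ell$.

**Proposition C.** *For every odd prime $\ell$ there is a Springer sheaf in the general sense of [An], for the trivial group, whose dg endomorphism algebra over $\mathbb F_\ell$ is not formal.*

The main new ingredient is Theorem 4.1. For $G$ simple of rank $r$, we add summands to $\mathbf S$ so that the equivariant Ext algebra has Hochschild dimension at most $2r$ over $\mathbb Z[1/|W|]$. This removes the equivariant obstructions that weights cannot reach. It also places all the non-equivariant obstructions in a single finitely generated module over a polynomial ring.

## 2. Springer algebras

Put $\Lambda_0=\mathbb Z[1/|W|]$. The coefficient ring $\Lambda$ will be a localization of $\Lambda_0$, a ring $\mathbb Z/\ell^e$ with $\ell\nmid|W|$, or a field in which $|W|\neq 0$. We use the following fact [Bo, VI, §2.4]:

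**(W)** For an irreducible root system of rank $r$ and index of connection $f$, the number $r!\,f$ divides the order of the Weyl group.

Fix a complex parameter, and set
$$L=G(s),\quad B_0=B\cap L,\quad V=\{v\in\mathfrak g:\operatorname{Ad}(s)v=qv\},$$
$$\Phi_0=\{\beta\in\Phi:\beta(s)=1\},\qquad \Phi_1=\{\alpha\in\Phi:\alpha(s)=q\}.$$
By Steinberg's theorem $L$ is connected, and its Weyl group $W_0$ is the stabilizer of $s$ in $W$.

Let $S=H_T^*({\rm pt})=\operatorname{Sym}(X\otimes\Lambda)$ and $R=H^*_L({\rm pt})=S^{W_0}$. Then $R$ is a polynomial ring, $S$ is finite free over $R$, and $H^*(L/B_0)=S/R_+S$ [De]. Roots are nonzero in $S$, since $2$ is invertible.

A *family* is a finite collection $(V_a)_{a\in I}$ of $B_0$-stable subspaces of $V$, each a sum of root spaces. Let $\Phi(a)$ be the set of roots in $V_a$. Let $\mathbf S_a$ be the unshifted direct image of $\Lambda$ under $Y_a=L\times^{B_0}V_a\to V$. Put
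$$\mathcal A=\operatorname{REnd}_L\Big(\bigoplus_a\mathbf S_a\Big),\qquad \overline{\mathcal A}=\operatorname{REnd}\Big(\bigoplus_a\mathbf S_a\Big).$$
Their cohomology algebras are $A$ and $\overline A$, with idempotents $e_a$.

The *Springer family* has $I=\{a\in W:\Phi_0^+\subset a\Phi^+\}$ and $\Phi(a)=\Phi_1\cap a\Phi^+$. This $I$ represents $W_0\backslash W$, and the $Y_a$ are the components of $\widetilde{\mathcal N}^{(s,q)}$ [An, §6].

The next lemma is the usual localization calculation; compare [VV, Sa].

**Lemma 2.1.** *For any family the following hold.*

(a) *$A$ lies in even degrees, $e_aAe_b$ is a free left $S$-module with a basis $(\tau_w)_{w\in W_0}$, and $\overline A=A/R_+A$. These bases are compatible with change of coefficients.*

(b) *$A$ acts faithfully on $\bigoplus_aH_L^*(Y_a)=\bigoplus_a S$. If $\Lambda$ is a domain, $\tau_w$ acts as*
$$\lambda_w^{ab}\,w+\sum_{v<w}c_v\,v,\qquad \lambda^{ab}_w=\frac{\prod_{\alpha\in\Phi(a)\setminus w\Phi(b)}\alpha}{\prod_{\beta\in\Phi_0^+\setminus w\Phi_0^+}\beta},\qquad c_v\in\operatorname{Frac}S.\tag{2}$$

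(c) *Let $\beta\in\Phi_0^+$ be simple, and let $U\subset V_a$ be stable under the minimal parabolic $P_\beta\subset L$. Then $e(V_a/U)\,\beta^{-1}(s_\beta-1)\in e_aAe_a$, where $e(\cdot)$ is the product of the weights.*

*Proof.* By adjunction and base change [CG, §8.6], $e_aAe_b$ is, up to an even shift, the Borel–Moore homology
$$H^L_*(Y_a\times_VY_b)=H_*^T(Z),\qquad Z=\{(gB_0,v):v\in V_a\cap gV_b\}.$$
It acts on cohomology by convolution. The part $Z_w$ of $Z$ over $B_0wB_0/B_0$ is a vector bundle with fibre $V_a\cap wV_b$. These cells pave $Z$, so the classes $\tau_w=[\overline{Z_w}]$ form an $S$-basis. Likewise $Y_a\times_VY_b$ is filtered by affine bundles over $L/B_0$, so the images of the $\tau_w$ form an $S/R_+S$-basis of $e_a\overline Ae_b$. This proves (a).

Let $\Lambda$ be a domain. The $T$-fixed points of $Z$ are the points $(vB_0,0)$, and every other stabilizer lies in the kernel of a root. So the localization formula applies after inverting the roots. Only fixed points with $v\le w$ lie in $\overline{Z_w}$. The smooth point $(wB_0,0)$ contributes $e(V_a)/e(T_{(wB_0,0)}Z_w)=\lambda_w^{ab}$. This gives (2). The same calculation for $P_\beta/B_0\times U\subset Z$ gives (c).

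Since $|W|$ is invertible, $W_0$ acts faithfully on $S$. Hence $A$ acts faithfully, by (2) and linear independence of automorphisms. Faithfulness over $\mathbb Z/\ell^e$ follows from the case $\mathbb F_\ell$, because all modules involved are free. ∎

Let $\Lambda$ be a domain. The *support* of an element of $e_aAe_b$ is the set of $w\in W_0$ occurring in its operator. The element $\tau_wf-w(f)\tau_w$ is supported on $\{v<w\}$. By triangularity and induction we obtain:

**(T)** The $\tau_w$ are also a right $S$-basis, and so is any collection with the same leading terms. An element supported on a Bruhat-lower set is a left, and a right, combination of the basis elements indexed by that set.

We use two standard facts about dg algebras.

**(D1)** The formation of $\mathcal A$ and $\overline{\mathcal A}$ commutes with derived extension of coefficients. The comparison map is a quasi-isomorphism by Lemma 2.1(a).

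**(D2)** The functor $\operatorname{RHom}(-,\mathbf F)$ identifies the opposite of the thick subcategory generated by $\mathbf F$ with $D_{\rm perf}(\operatorname{REnd}\mathbf F)$ [An, §4.2]. If $\mathcal A$ is formal, the $\mathbf S_a$ correspond to the modules $Ae_a$ with zero differential. Every finite sum of shifts of the $\mathbf S_a$ then has a formal endomorphism algebra. The same holds for $\overline{\mathcal A}$.

## 3. Affine Hecke algebras

Isomorphisms of the following kind go back to [Lu, BK, Ro]; see also [Dn, Li]. We give a proof valid for our coefficients.

**Proposition 3.1.** *Let $k$ be a field in which $|W|\neq0$. Let $A$ be the $k$-algebra of the Springer family of a $k$-parameter $(s,q)$. The $\mathfrak m_s$-adic completion $\widehat{\mathcal H}$ of $\mathcal H=\mathcal H_{k,q}$ is isomorphic to the $R_+$-adic completion $\widehat A$. This induces $\mathcal H_{k,(s,q)}\cong\overline A$.*

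*Proof.* Write $\theta_x$ for the standard basis of $k[X]$. The algebra $\mathcal H$ has a left $k[X]$-basis $(T_y)_{y\in W}$. By the Bernstein relations, it acts on the module $k[X]$ induced from $T_{s_\alpha}\mapsto q$ by
$$T_{s_\alpha}-q=c_\alpha(s_\alpha-1),\qquad c_\alpha=\frac{\theta_\alpha-q}{\theta_\alpha-1}.$$
Hence
$$T_y=\Big(\prod_{\alpha\in\Phi^+\setminus y\Phi^+}c_\alpha\Big)y+\text{lower terms}.\tag{3}$$
The action is therefore faithful, and remains so after completion.

Let $\mathfrak m_1\subset k[X]$ be the augmentation ideal. By averaging, choose a $W$-equivariant section of $\mathfrak m_1\to\mathfrak m_1/\mathfrak m_1^2=X\otimes k$. It identifies the completion of $k[X]$ at $1$ with $\widehat S$. We obtain a $W$-equivariant homomorphism $\varepsilon:X\to\widehat S^\times$ with $\varepsilon(x)=1+x+\cdots$.

For a root $\alpha$, the series
$$\varepsilon(\alpha)-s_\alpha\varepsilon(\alpha)=\varepsilon(-\alpha)(\varepsilon(\alpha)+1)(\varepsilon(\alpha)-1)$$
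is divisible by $\alpha$ and has linear term $2\alpha$. So $\varepsilon(\alpha)-1$ is a unit times $\alpha$.

Identify the completion of $k[X]$ at $s$ with $\widehat S$ by $\theta_x\mapsto x(s)\varepsilon(x)$. This is $W_0$-equivariant, and
$$c_\alpha\in\widehat S^\times\cdot\alpha^{[\alpha\in\Phi_1]-[\alpha\in\Phi_0]},\tag{4}$$
where the brackets are indicator functions. Use $a\in I$ to identify the completion at $a^{-1}s$ with the completion at $s$. The $\mathfrak m_s$-adic completion of $k[X]$ becomes $\bigoplus_a\widehat S$. If $ay=wb$ with $w\in W_0$ and $b\in I$, then $(yf)_a=w(f_b)$. In particular, the completed centre becomes $\widehat R$.

Both $\widehat{\mathcal H}$ and $\widehat A$ now act faithfully on $\bigoplus_a \widehat S$. Let $\alpha$ be simple and put $\beta=a\alpha$.

- If $\beta\notin\Phi_0$, then $b=as_\alpha\in I$. By (4), $e_a(T_{s_\alpha}-q)$ is a unit times $\tau_1\in e_aAe_b$, plus an element of $\widehat Se_a$.
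- If $\beta\in\Phi_0$, then $\beta$ is simple in $\Phi_0^+$ and $e_a(T_{s_\alpha}-q)=c_\beta(s_\beta-1)e_a$. The subspace $U$ with roots $\Phi(a)\setminus\{\beta\}$ is $P_\beta$-stable, being the intersection of $V$ with the nilradical of a parabolic of $G$ containing $P_\beta$. So this operator lies in $\widehat A$ by (4) and Lemma 2.1(c).

Thus $\widehat{\mathcal H}\subset\widehat A$. Express the bases $(e_aT_y)$ of $e_a\widehat{\mathcal H}$ and $(\tau_w)_{w,b}$ of $e_a\widehat A$ in terms of the operators $e_ay$. Both matrices are triangular for suitable orders. By (2)–(4), their diagonal entries at $ay=wb$ agree up to units. The inclusion $e_a\widehat{\mathcal H}\subset e_a\widehat A$ therefore has unit determinant and is an equality. Reducing modulo the maximal ideal of $\widehat R$ gives the last assertion. ∎

From now on, "$G$ simple" means that $G$ is semisimple and simply connected with irreducible $\Phi$.

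**Lemma 3.2.** *Let $G$ be simple of rank $r$. Let $K$ be an algebraically closed field in which $|W|\ne0$, and let $q\in K$ be transcendental over the prime field. Then $\mathcal H_{K,q}$ has global dimension at most $r$.*

*Proof.* We use the resolution of Opdam–Solleveld [OS]. By the Iwahori–Matsumoto presentation [Lu], $\mathcal H_{K,q}=\mathcal H'\rtimes\Omega$. Here $\mathcal H'$ is the Hecke algebra of the Coxeter group $W'=W\ltimes\mathbb Z\Phi$, and $\Omega=X/\mathbb Z\Phi$. By (W), $|\Omega|$ is invertible, so it suffices to treat $\mathcal H'$.

Let $J$ be a proper subset of the simple reflections of $W'$. The finite group $W_J$ embeds in $W$. The discriminant of the regular trace form of $\mathcal H_J$ is an integer polynomial in $q$, equal to $\pm|W_J|^{|W_J|}$ at $q=1$. It is thus nonzero at our transcendental $q$, and $\mathcal H_J$ is semisimple.

For an $\mathcal H'$-module $M$, the map
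$$K[W'/W_J]\otimes M\to\mathcal H'\otimes_{\mathcal H_J}M,\qquad wW_J\otimes m\mapsto T_w\otimes T_w^{-1}m,$$
is well defined, bijective, and compatible with enlarging $J$. So the complex with terms $\bigoplus_{|J|=r-j}\mathcal H'\otimes_{\mathcal H_J}M$ is the chain complex of the Coxeter complex $\mathbb R^r$, tensored with $M$. It is a projective resolution of $M$ of length $r$. ∎

## 4. An enlargement of Hochschild dimension at most $2r$

Let $G$ be simple of rank $r$, and fix any complex parameter. In $E=\operatorname{Hom}(X,\mathbb R)$ consider the finite $W_0$-stable arrangement of hyperplanes
$$\{\beta=0\}\ \ (\beta\in\Phi_0),\qquad\{\alpha=1\}\ \ (\alpha\in\Phi_1).$$
Let $D$ be the closed dominant cone for $\Phi_0^+$, and let $\mathcal C$ be the set of chambers of the arrangement contained in $D$. Every chamber is uniquely $wC$ with $w\in W_0$ and $C\in\mathcal C$.

The *chamber family* $(V_C)_{C\in\mathcal C}$ is defined by
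$$\Phi(C)=\{\alpha\in\Phi_1:\alpha>1\text{ on }C\}.$$
These subspaces are $B_0$-stable. Taking points far inside the Weyl chambers of $\Phi$ shows that they include every member of the Springer family. The construction is modelled on the spirals of Lusztig–Yun [LY] and on the algebras of [Li, We].

**Theorem 4.1.** *Over $\Lambda_0$, the algebra $A$ of the chamber family has a resolution of length at most $2r$ by finitely generated graded projective bimodules.*

In Steps 1–3 the coefficients are $\mathbb F_\ell$, with $\ell\nmid|W|$.

### Step 1. Local algebras

Let $x\in D$. Its stabilizer $W_x$ is a standard parabolic subgroup of $W_0$. Put $\mathcal C_x=\{C\in\mathcal C:x\in\overline C\}$ and $e_x=\sum_{C\in\mathcal C_x}e_C$. Let $A_x\subset e_xAe_x$ be the subalgebra of elements supported on $W_x$. By (T), it is spanned over $S$ by the $\tau_u$ with $u\in W_x$. We claim that
$$\operatorname{Tor}_n^{A_x}(M',M)=0\quad\text{for } n>r\tag{5}$$
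for all finite-dimensional graded modules $M',M$.

Put
$$\Psi_0=\{\beta\in\Phi_0:\beta(x)=0\},\qquad\Psi_1=\{\alpha\in\Phi_1:\alpha(x)=1\}.$$
We first realize these sets by a parameter in characteristic $\ell$ with transcendental $q$. Consider
$$\Gamma=(X\oplus\mathbb Z\mathbf q)\big/\langle\beta,\ \alpha-\mathbf q:\ \beta\in\Psi_0,\ \alpha\in\Psi_1\rangle .$$
There are homomorphisms $\chi=(s,q):\Gamma\to\mathbb C^\times$ and $(x,1):\Gamma\to\mathbb R$. The second shows that $\mathbf q$ has infinite order.

It follows that $\Gamma_{\rm tors}$ embeds in $\Gamma/\mathbb Z\mathbf q=X/\mathbb Z\Psi$, where $\Psi$ is the root subsystem $\Phi\cap\mathbb Z(\Psi_0\cup\Psi_1)$. The torsion of this group embeds in the weight lattice of $\Psi$ modulo its root lattice. By (W), its order is prime to $\ell$.

Thus $\Gamma/(\Gamma_{\rm tors}\cap\ker\chi)$ has cyclic torsion of order prime to $\ell$. It embeds in $K^\times$ for a large algebraically closed field $K\supset\mathbb F_\ell$. This gives a $K$-parameter $(s',q')$ with $q'$ of infinite order, hence transcendental. An element of $\Gamma$ killed by $(s',q')$ is killed by both $\chi$ and $(x,1)$. So the two root sets attached to $(s',q')$ are exactly $\Psi_0$ and $\Psi_1$. Its group $L'$ is the standard Levi subgroup of $L$ with Weyl group $W_x$.

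The chambers in $\mathcal C_x$ are those containing $x+t\gamma$ for small $t>0$, where $\gamma$ is $\Phi$-regular and positive on $\Psi_0^+$. For such a chamber,
$$V_C=V^{>}\oplus V'_C,\qquad V^>=\bigoplus_{\alpha\in\Phi_1,\ \alpha(x)>1}\mathfrak g_\alpha,\qquad V_C'=\bigoplus_{\alpha\in\Psi_1,\ \alpha(\gamma)>0}\mathfrak g_\alpha .$$
Up to repetitions, the $V_C'$ form the Springer family of $(s',q')$.

The space $V^>$ is $L'$-stable. So for $u\in W_x$, the cell $Z_u$ of Lemma 2.1 is the product of $V^>$ with the corresponding cell for $L'$. The factor $e(V^>)$ cancels in the localization formula, and the two operators $\tau_u$ coincide.

Hence $A_x\otimes K$ is graded Morita equivalent to the algebra of the Springer family of $(s',q')$. Finite-dimensional graded modules are killed by a power of the augmentation ideal of $S^{W_x}$, so completion does not change their Tor groups. Proposition 3.1 and Lemma 3.2 now give (5).

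### Step 2. The module $Ae_x$ is projective over $A_x$

For any two chambers put
$$\lambda(C,C')=\prod_{\substack{\alpha\in\Phi_1\\ \alpha|_C>1>\alpha|_{C'}}}\alpha\ \cdot\prod_{\substack{\beta\in\Phi_0\\ \beta|_C>0>\beta|_{C'}}}\beta^{-1}.$$
The leading coefficient of $\tau_w\in e_CAe_{C'}$ is $\lambda(C,wC')$. The function $\lambda$ is $W_0$-equivariant. Moreover, $\lambda(C,C')\lambda(C',C'')=\lambda(C,C'')$ if no hyperplane separates $C'$ from both $C$ and $C''$.

Fix $C\in\mathcal C$ and $\gamma\in C$. For $y\in E$, define its *gate* $g(y)$ to be the chamber containing $y+t(\gamma-y)$ for small $t>0$. No hyperplane through $y$ separates $g(y)$ from $C$.

Let $W^x$ be the set of minimal representatives of $W_0/W_x$. If $w\in W^x$, then $w\Psi_0^+\subset\Phi_0^+$, so $x+t(w^{-1}\gamma-x)$ is dominant. Hence $g(wx)=wC_w$ with $C_w\in\mathcal C_x$. Write $\tau_{g(wx)}$ for $\tau_w\in e_CAe_{C_w}$. This element depends only on the chamber $g(wx)$.

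Take $C'\in\mathcal C_x$, $u\in W_x$ and $\tau_u\in e_{C_w}Ae_{C'}$. Since lengths add in $wu$, the product $\tau_w\tau_u$ is supported on $\{v\le wu\}$. Its leading coefficient is
$$\lambda(C,wC_w)\,\lambda(wC_w,wuC')=\lambda(C,wuC'),$$
because every hyperplane separating $wC_w$ from $wuC'$ passes through $wx$. By (T), these products form a right $S$-basis of $e_CAe_{C'}$. Therefore
$$e_CAe_x=\bigoplus_{w\in W^x}\tau_{g(wx)}A_x,\qquad \tau_{g(wx)}A_x\cong e_{C_w}A_x.\tag{6}$$
Also by (T), an element supported on $\{v\le z\}$ involves only summands with $w\le z$.

### Step 3. A cellular resolution

Choose a $W_0$-stable convex polytope $\Pi\subset E$ whose interior meets every chamber. The arrangement cuts $\Pi$ into a polyhedral complex. For a relatively open cell $F\subset D$, the objects $A_x,e_x,W^x$ do not depend on $x\in F$, and we denote them by $A_F,e_F,W^F$. If $F'$ is a face of $F$, then $A_F\subset A_{F'}$.

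For a left $A$-module $M$, put
$$\mathcal K_j=\bigoplus_{F\subset D,\ \dim F=j}Ae_F\otimes_{A_F}e_FM\qquad(0\le j\le r).$$
The natural maps to faces, multiplied by the cellular incidence signs, make $\mathcal K_\bullet$ a complex. Multiplication gives an augmentation to $M$.

*Claim: $\mathcal K_\bullet\to M$ is a resolution.*

It suffices to check this after multiplying by $e_C$. Choose $\gamma\in C$ in the interior of $\Pi$. The cells of $\Pi$ are uniquely of the form $wF$, with $F\subset D$ and $w\in W^F$, and the gate is constant on each cell. By (6), $e_C\mathcal K_\bullet$ has one summand $\tau_{g(wF)}\otimes e_{C_w}M$ for each cell $wF$.

Define the *height* of a chamber $wC'$, where $C'\in\mathcal C$, to be
$$\big(\text{length of }w,\ \text{number of hyperplanes separating }wC'\text{ from }C\big),$$
ordered lexicographically. Filter $e_C\mathcal K_\bullet$ by the height of the gate. Let $F'$ be a face of $F$, and consider the image of $\tau_{g(wF)}\otimes m$ in the term for $F'$.

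- If $g(wF')=g(wF)$, then $w\in W^{F'}$ and the image is $\tau_{g(wF')}\otimes m$.
- Otherwise, Step 2 shows that the image involves only cells $vF'$ with $v\in W^{F'}$ and $v\le w$. If $v<w$, the length drops. If $v=w$, the second coordinate drops. Indeed, the hyperplanes separating $g(wF')$ from $g(wF)$ contain $wF'$, so they do not separate $g(wF')$ from $C$.

The associated graded complex is therefore a direct sum, over chambers $\widetilde C=wC'$, of relative cellular chain complexes
$$C_\bullet(Q,Q')\otimes e_{C'}M,\qquad Q=\overline{\widetilde C}\cap\Pi,\quad Q'=\{y\in Q:g(y)\neq\widetilde C\}.$$
Here $Q'$ is the part of $Q$ lying on hyperplanes that separate $\widetilde C$ from $C$.

If $\widetilde C\ne C$, move each point of $Q$ straight towards $\gamma$ until it first meets such a hyperplane. This is a deformation retraction of $Q$ onto $Q'$, so the summand is acyclic. If $\widetilde C=C$, then $Q'=\varnothing$, and this lowest filtration step maps quasi-isomorphically to $e_CM$. The claim follows.

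The bimodule $Ae_F$ is projective on both sides, so
$$\operatorname{Tor}^A_n(M',Ae_F\otimes_{A_F}e_FM)=\operatorname{Tor}_n^{A_F}(M'e_F,e_FM).$$
Together with (5) and the claim, this gives
$$\operatorname{Tor}_n^A(M',M)=0\quad\text{for }n>2r\tag{7}$$
for all finite-dimensional graded modules.

### Step 4. Bimodules and integral coefficients

The algebra $A^{\rm env}=A\otimes A^{\rm op}$ is finite over the central subalgebra $R\otimes R$, hence noetherian. Over $\mathbb F_\ell$, the bimodule $A$ has a minimal graded projective resolution, whose length is detected by Tor against graded simple $A^{\rm env}$-modules.

Since $\mathbb F_\ell$ is perfect, these simple modules are summands of tensor products $M\otimes M'$ of finite-dimensional graded simple modules. We have $\operatorname{Tor}^{A^{\rm env}}(M\otimes M',A)=\operatorname{Tor}^A(M',M)$. By (7), the resolution has length at most $2r$.

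Now work over $\Lambda_0$. Resolve $A$ by finitely generated graded free bimodules, and let $\Omega$ be the $(2r+1)$-st syzygy. It has no $\mathbb Z$-torsion. For every prime $\ell\nmid|W|$ we get
$$\operatorname{Ext}_{A^{\rm env}}^{2r+1}(A,\Omega)/\ell\ \hookrightarrow\ \operatorname{Ext}^{2r+1}_{A^{\rm env}/\ell}(A/\ell,\Omega/\ell)=0.$$
Each graded piece of $\operatorname{Ext}_{A^{\rm env}}^{2r+1}(A,\Omega)$ is finitely generated over $\Lambda_0$, so it vanishes. Hence the $2r$-th syzygy is projective. This proves Theorem 4.1. ∎

## 5. Obstruction classes

Let $\Lambda=\mathbb Z[1/N]$, where $N$ is any multiple of $|W|$. Let $\mathcal B$ be a cofibrant model of $\mathcal A$ or $\overline{\mathcal A}$, for any family. Its cohomology $H$ is even and $\Lambda$-free. We recall the usual obstruction theory; see [BB, §3] and [DH].

Homotopy transfer gives a minimal $A_\infty$-structure $m=(m_2,m_3,\dots)$ on $H$, with $\deg m_n=2-n$. We regard $m$ as a coderivation of the tensor coalgebra. It may be conjugated by *isotopies* $g=({\rm id},g_2,g_3,\dots)$, with $\deg g_n=1-n$. By parity, $m_n=0$ for odd $n$, and $A_\infty$-morphisms have no components of even arity.

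If $m_i=0$ for $3\le i<n$, then $m_n$ defines a Hochschild class $[m_n]\in HH^{n,2-n}(H)$. If this class vanishes, an isotopy with the single higher component $g_{n-1}$ removes $m_n$ without changing the lower operations. If this succeeds for every $n\ge 3$, the isotopies converge arity by arity, and $\mathcal B$ is formal.

The next proof combines the weight argument of Drummond-Cole–Horel [DH] with an argument in the style of Kaledin [Ka].

**Proposition 5.1.** *Let $n\geq3$ and suppose $m_i=0$ for $3\le i<n$. Let $\ell\nmid N$ be a prime with $2\ell>n$. Then $[m_n]\in\ell^e\,HH^{n,2-n}(H)$ for all $e\geq1$.*

*Proof.* We may assume $n=2j+2$, so that $1\le j\le\ell-2$. Since $H$ is free, $HH^{n,2-n}(H)/\ell^e$ injects into $HH^{n,2-n}(H/\ell^e)$. It suffices to show that the class vanishes over $\mathbb Z/\ell^e$. We now use those coefficients, by (D1).

*A Galois automorphism.* A Chevalley basis defines $L$, its action on $V$, and the maps $Y_a\to V$ over $\mathbb Q$. By Artin's comparison theorem, $\mathcal B/\ell^e$ can be computed in the étale topology over $\mathbb C$. In the equivariant case we apply the theorem levelwise to the simplicial scheme $L^\bullet\times V$.

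Choose $\sigma\in\operatorname{Aut}(\mathbb C)$ inducing a generator of $\operatorname{Aut}(\mu_\ell)$. It acts on the étale topos and preserves each $\mathbf S_a$. It therefore acts on $\mathcal B/\ell^e$ in the homotopy category of dg algebras. Homotopy transfer gives an $A_\infty$-automorphism $f$ of $(H/\ell^e,m)$.

On $H^2_L(Y_a)$, which is spanned by Chern classes, $\sigma$ acts by a cyclotomic scalar $u$ whose reduction generates $\mathbb F_\ell^\times$. So it acts on the degree $2i$ part of $\bigoplus_a S$ by $u^i$. By faithfulness (Lemma 2.1(b)), it acts on $A^{2i}$ by $u^i$, and hence also on $\overline A^{2i}$. Thus $f_1=u^i$ in degree $2i$.

*Removing low arities.* For $1\le i\le j$, the element $u^i-1$ is a unit. Conjugating $f$ by an isotopy with the single higher component $g_{2i+1}$ preserves its lower components and adds
$$g_{2i+1}f_1^{\otimes(2i+1)}-f_1g_{2i+1}=(u^i-1)f_1g_{2i+1}$$
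to $f_{2i+1}$. So there is an isotopy $g$ such that $f'=gfg^{-1}$ has no components of arity $2,\dots,n-1$.

The structure $m'=gmg^{-1}$ commutes with $f'$. In arity $2i+2\le n$ this says $(u^i-1)m'_{2i+2}=0$. Hence $m'_3=\dots=m'_n=0$.

*Returning to $m$.* Let $\delta$ be the coderivation induced by $h\mapsto\deg(h)h$. Then $[\delta,m'_i]=(2-i)m'_i$, so $[\delta,m']$ has no components of arity at most $n$. The same holds for its conjugate $[g^{-1}\delta g,m]$.

Write $g^{-1}\delta g=\delta+\delta_2+\delta_3+\cdots$ by arity. The arity $n$ component gives
$$(2-n)m_n+[\delta_{n-1},m_2]=0.$$
Since $n-2=2j$ is a unit, $m_n$ is a coboundary. ∎

## 6. Proofs of Theorems A and B

### Reduction to simple groups

Consider the isogeny $Z(G)^\circ\times\prod_iG_i\to G$, where the $G_i$ are the simple factors of the derived group. By (W), its degree is invertible in $\Lambda_0$. Lift $s$ to $(z,(s_i))$. Replacing $L$ by $Z(G)^\circ\times\prod_iG_i(s_i)$ does not change $S$. By Lemma 2.1, it does not change our dg algebras up to quasi-isomorphism.

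The map $\mu$ is the product of the corresponding maps for the $G_i$. By the Künneth formula, the dg algebras are tensor products of those for the $G_i$. In the equivariant case there are further factors $C^*(B\mathbb C^\times)$, which are formal because their cohomology is a free associative algebra on one generator. Derived tensor products of formal algebras with flat cohomology are formal.

So it suffices to prove the formality statements for $G$ simple of rank $r$. By (D2), we may also replace the Springer family by the chamber family.

### Equivariant formality

Work over $\Lambda_0$, and suppose $m_i=0$ for $3\le i<n$. If $n>2r$, then $HH^{n,2-n}(A)=0$ by Theorem 4.1.

Suppose $n\le2r$. Theorem 4.1 shows that $HH^{n,2-n}(A)$ is finitely generated over $\Lambda_0$. Every prime $\ell\nmid|W|$ exceeds $r$ by (W), so $2\ell>n$. By Proposition 5.1, $[m_n]$ is divisible by every power of every prime of $\Lambda_0$. It is therefore zero.

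By induction, $\mathcal A$ is formal over $\Lambda_0$.

### Non-equivariant formality

We need a finiteness statement of the kind proved by Gulliksen [Gu] for commutative rings. The proof follows the method of [AB].

**Lemma 6.1.** *Over $\Lambda_0$, $HH^*(\overline A)$ is a finitely generated module over a polynomial ring $\Lambda_0[\chi_1,\dots,\chi_r]$.*

*Proof.* Forget the internal gradings, which are even. Write $R=\Lambda_0[p_1,\dots,p_r]$ and put $O=A\otimes\overline A^{\rm op}$. The $p_i\otimes1$ form a central regular sequence in $O$, with quotient $\overline A\otimes\overline A^{\rm op}$. This quotient is quasi-isomorphic to the Koszul algebra
$$\widetilde O=O\otimes\textstyle\bigwedge(\xi_1,\dots,\xi_r),\qquad \deg\xi_i=-1,\quad d\xi_i=p_i\otimes 1.$$
Hence $HH^*(\overline A)=\operatorname{Ext}^*_{\widetilde O}(\overline A,\overline A)$.

The resolution in Theorem 4.1 splits as a complex of right $A$-modules. Applying $-\otimes_A\overline A$ gives a finite resolution of $\overline A$ by finitely generated projective $O$-modules. So $\operatorname{Ext}^*_O(\overline A,\overline A)$ is finitely generated over $\Lambda_0$.

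Let $P\to\overline A$ be a semifree $\widetilde O$-resolution in nonpositive degrees. It is also a free resolution over $O$. On $\widetilde O\otimes_OP$, the operators $\eta_i=\xi_i\otimes1-1\otimes\xi_i$ anticommute with the differential. They identify this complex with $\bigwedge(\eta_1,\dots,\eta_r)\otimes P$.

Adjoin divided-power variables $y_i$ of degree $-2$, and add $\sum_i\eta_i\,\partial/\partial y_i$ to the differential. By exactness of the Koszul complex, the result is another semifree $\widetilde O$-resolution of $\overline A$.

Applying $\operatorname{Hom}_{\widetilde O}(-,\overline A)$ gives the complex $\operatorname{Hom}_O(P,\overline A)[\chi_1,\dots,\chi_r]$, with $\deg\chi_i=2$ and a $\Lambda_0[\chi]$-linear differential. The filtration by polynomial degree is finite in each cohomological degree. Its spectral sequence begins with the noetherian $\Lambda_0[\chi]$-module $\operatorname{Ext}^*_O(\overline A,\overline A)[\chi]$. So the abutment is finitely generated. ∎

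Grothendieck's generic freeness theorem says that a finite module over a finitely generated $\Lambda_0$-algebra becomes free over the base after inverting one integer. So there is a multiple $N$ of $|W|$ such that $HH^*(\overline A)[1/N]$ is free over $\mathbb Z[1/N]$. The algebra $\overline A$ depends only on the pair $(\Phi_0,\Phi_1)$. There are finitely many such pairs, so one $N$ works for all parameters.

Work over $\mathbb Z[1/N]$, and suppose $m_i=0$ for $3\le i<n$. By Proposition 5.1, $[m_n]$ is divisible by all sufficiently large primes. It lies in a free $\mathbb Z[1/N]$-module, so it is zero. By induction, $\overline{\mathcal A}$ is formal over $\mathbb Z[1/N]$.

### The equivalences

Both formality statements now hold for arbitrary $G$. By (D1) they pass to the fields in Theorems A and B. Fact (D2) gives the equivalences, with $\mathbf S_k$ sent to the free module. Shifting the summands $\mathbf S_a$ changes the grading of the Ext algebra but not the algebra itself. Proposition 3.1 therefore gives the stated identifications with Hecke algebras. ∎

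## 7. Proof of Proposition C

Let $k=\mathbb F_\ell$ and $V=\mathbb C^3$. Let $j:U\hookrightarrow V$ be the complement of the arrangement
$$z_1z_2z_3\prod_{1\le i<i'\le3}(z_i^\ell-z_{i'}^\ell)=0.$$
Matei [Ma] proved that some triple Massey product of classes in $H^1(U;k)$ does not contain zero.

Let $V_a$ run over all intersections of hyperplanes of the arrangement, including $V$ itself. Then $\mathbf F=\bigoplus_ak_{V_a}[\dim V_a]$ is a Springer sheaf for the trivial group. Suppose that $\operatorname{REnd}(\mathbf F)$ is formal.

Let $\mathcal T$ be the thick subcategory generated by $\mathbf F$, and $\mathcal T'$ the one generated by the summands with $V_a\ne V$. The Mayer–Vietoris resolution shows that $k_{V\setminus U}\in\mathcal T'$. So $j_!k_U$ lies in $\mathcal T$ and is isomorphic to $k_V$ modulo $\mathcal T'$. It is also left orthogonal to $\mathcal T'$. Hence the endomorphism algebra of $k_V$ in the dg quotient is quasi-isomorphic to $C^*(U;k)$.

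By formality, we can compute this quotient by applying Drinfeld's construction [Dr] to the Ext category. The resulting dg algebra is spanned by $1$ and by words $x_1|\cdots|x_n$ of composable Ext classes, running from $V$ to $V$ through proper subspaces. Such a word has degree $\sum\deg x_i-(n-1)$. Its *weight* $\sum\deg x_i$ defines a second grading, compatible with the product and preserved by the differential.

The Ext space between the summands for $V_a$ and $V_b$ is one-dimensional, in degree $\dim V_a+\dim V_b-2\dim(V_a\cap V_b)$. The only degree zero classes are therefore multiples of identities. Words containing an identity form an acyclic subcomplex, as in the normalized bar construction.

Modulo this subcomplex, the weight $2$ part has one basis element $V\to V_a\to V$ for each hyperplane $V_a$, in degree $1$. The number of hyperplanes equals $\dim H^1(U;k)$, so all of $H^1(U;k)$ has weight $2$. Since $H^*(U;k)$ is generated in degree one, $H^2(U;k)$ has weight $4$.

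Every triple Massey product of degree one classes then has a representative of weight $6$, which is zero in $H^2(U;k)$. This contradicts Matei's theorem. ∎

## References

[AB] L. Avramov, R.-O. Buchweitz, Homological algebra modulo a regular sequence with special attention to codimension two, *J. Algebra* 230 (2000).

[An] J. Antor, Formality in the Deligne–Langlands correspondence, arXiv:2302.11010.

[AR] P. Achar, S. Riche, Modular perverse sheaves on flag varieties II, *Duke Math. J.* 165 (2016).

[BB] A. Berglund, K. Börjeson, Koszul A-infinity algebras and free loop space homology, arXiv:1711.06496.

[BK] J. Brundan, A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras, *Invent. Math.* 178 (2009).

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI.

[CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.

[De] M. Demazure, Invariants symétriques entiers des groupes de Weyl et torsion, *Invent. Math.* 21 (1973).

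[DH] G. Drummond-Cole, G. Horel, Homotopy transfer and formality, arXiv:1906.03475.

[Dn] R. Denomme, Affine Hecke algebras and quiver Hecke algebras, arXiv:1311.3745.

[Dr] V. Drinfeld, DG quotients of DG categories, *J. Algebra* 272 (2004).

[ES] J. N. Eberhardt, C. Stroppel, Motivic Springer theory, *Indag. Math.* 33 (2022).

[Gu] T. Gulliksen, A change of ring theorem with applications to Poincaré series and intersection multiplicity, *Math. Scand.* 34 (1974).

[Ka] D. Kaledin, Some remarks on formality in families, arXiv:math/0509699.

[La] T. Landim, An integral Springer correspondence, arXiv:2509.18280.

[Li] W. Liu, Knizhnik–Zamolodchikov functor for degenerate double affine Hecke algebras: algebraic theory, *Represent. Theory* 26 (2022).

[Lu] G. Lusztig, Affine Hecke algebras and their graded version, *J. Amer. Math. Soc.* 2 (1989).

[LY] G. Lusztig, Z. Yun, $\mathbb Z/m\mathbb Z$-graded Lie algebras and perverse sheaves III, arXiv:1607.07916.

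[Ma] D. Matei, Massey products of complex hypersurface complements, arXiv:math/0505391.

[OS] E. Opdam, M. Solleveld, Homological algebra for affine Hecke algebras, *Adv. Math.* 220 (2009).

[Ri] L. Rider, Formality for the nilpotent cone and a derived Springer correspondence, *Adv. Math.* 235 (2013).

[Ro] R. Rouquier, 2-Kac–Moody algebras, arXiv:0812.5023.

[RR] L. Rider, A. Russell, Formality and Lusztig's generalized Springer correspondence, *Algebr. Represent. Theory* 24 (2021).

[RSW] S. Riche, W. Soergel, G. Williamson, Modular Koszul duality, *Compos. Math.* 150 (2014).

[Sa] J. Sauter, Generalized quiver Hecke algebras, arXiv:1306.3892.

[So] M. Solleveld, Graded Hecke algebras and equivariant constructible sheaves on the nilpotent cone, arXiv:2205.07490.

[VV] M. Varagnolo, E. Vasserot, Canonical bases and KLR-algebras, *J. Reine Angew. Math.* 659 (2011).

[We] B. Webster, Koszul duality between Higgs and Coulomb categories $\mathcal O$, arXiv:1611.06541.
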